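# Almost optimal sparsification of every graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let every vertex of an arbitrary $n$-vertex graph choose one random neighbour, and a second one with probability $\varepsilon$. We prove that, in expectation, at most $9n/(2\varepsilon^2)$ edges of the graph join different components of the sample. Moreover, the endpoints of all but $O(n/\varepsilon^2)$ edges reach a common vertex by following $O(\varepsilon^{-1}\log^2 n)$ choices. In this second statement, both the factor $\varepsilon^{-2}$ and the order $\log^2 n$ are optimal. This extends to all graphs a sparsification phenomenon found by Broutin, Devroye and Lugosi in random geometric graphs. It also strengthens the recently proved $k$-out conjecture of Holm, King, Thorup, Zamir and Zwick.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices, $m$ edges and no isolated vertices. Let $k\ge1$ be real. In *$k$-out sampling*, each vertex $u$ independently draws $\xi_u\in\{\lfloor k\rfloor,\lceil k\rceil\}$ with mean $k$, and then chooses $\xi_u$ neighbours independently and uniformly. Let $\vec H$ be the digraph with an arc from each vertex to each of its choices, and let $H$ be the underlying graph.

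An edge of $G$ is *crossing* if its endpoints lie in different components of $H$. Two vertices *meet within $R$ steps* if some vertex can be reached from both by directed paths in $\vec H$ of length at most $R$. They *meet* if this holds for some $R$.

Extra choices can only help vertices meet. So the upper bounds in this section also hold for sampling without replacement. They also hold for any law of $\xi\ge1$ with $\mathbf E\xi>1$, on taking $k=1+\mathbf P(\xi\ge2)$.

### Previous results

Fenner and Frieze [5] showed that the $2$-out sample of the complete graph is connected with high probability. Ghaffari, Nowicki and Thorup [6] showed that the $2$-out sample of a graph of minimum degree $\delta$ has $O(n/\delta)$ components.

Broutin, Devroye and Lugosi [2] studied two-dimensional random geometric graphs of radius $r\gg\sqrt{\log n/n}$. They proved that every $k>1$ gives a component with $n-o(n)$ vertices, whereas $k=1$ gives no giant component unless $r$ is large. They left open the number of vertices outside the giant and the distortion of distances.

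For arbitrary graphs, Holm, King, Thorup, Zamir and Zwick [7] proved that the expected number of crossing edges is $O(n/k)$ when $k\ge c\log n$. They showed that this order is optimal and conjectured that it holds for constant $k$.

The best previous result is due to Chen and Chen [3], who proved the conjecture in 2026 for all integers $k\ge2$. They also remark that a random second choice can be used in the nearly regular case. Their proof counts bridges of the undirected sample, and their theorem does not address distances or directed paths.

### New results

For $k>1$ put
$$
g=\begin{cases}(2+k)/(4-k),&1<k\le2,\\ \lfloor k\rfloor,&k\ge2,\end{cases}
\qquad C_k=\frac{g+1}{(g-1)^2}.
$$
Thus $C_{1+\varepsilon}=3(3-\varepsilon)/(2\varepsilon^2)$ for $0<\varepsilon\le1$, and $C_k=(k+1)/(k-1)^2$ for integers $k\ge2$.

**Theorem 1 (connectivity).** For every graph and every real $k>1$, the expected number of edges whose endpoints do not meet is at most $C_kn$. In particular, the expected number of crossing edges is at most $C_kn$.

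For $k=2$ the bound is $3n$. The theorem also holds for weighted graphs, with $n$ replaced by the sum over vertices of the largest incident weight (see Section 2).

The sample also preserves distances.

**Theorem 2 (distances).** Let $k>1$ and $\Lambda>1$, and put
$$R=(2\lceil\log_g n\rceil+3)\,\lceil\log_\Lambda(2n)\rceil .$$
For every graph, the expected number of edges whose endpoints do not meet within $R$ steps is at most $3\Lambda C_kn$.

So for fixed $k>1$, adding an expected $O(n)$ edges turns $H$ into a spanner of $G$ with stretch $O(\log^2n)$. For $k=\Lambda=\lceil n^{1/t}\rceil$ the stretch is $O(t^2)$, again after adding an expected $O(n)$ edges.

**Theorem 3 (sharpness).**

(a) Let $k=1$. If all degrees of $G$ lie in $[\delta,\kappa\delta]$ and $\delta\ge1024\kappa^3$, then the expected number of crossing edges is at least $m/(2050\kappa^4)$.

(b) Let $G=K_n$ and $k=1+\varepsilon$, with $0<\varepsilon\le1/6$ fixed. The expected number of edges whose endpoints do not meet is at least $(1-o(1))\,n/(72\varepsilon^2)$.

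(c) For all $k$ and $K$ there are $c>0$ and arbitrarily large graphs in which the expected number of edges $uv$ with $\operatorname{dist}_H(u,v)>c\log^2n$ is at least $Kn$.

By Theorems 1 and 3(a), on *every* sequence of regular graphs with degree tending to infinity, the expected proportion of crossing edges is bounded below at $k=1$ and tends to zero for each $k>1$.

We give three applications. The first concerns the isoperimetric constant $h(G)=\min_{0<|S|\le n/2}|\partial S|/|S|$, where $\partial S$ is the edge boundary of $S$.

**Corollary 4.** Let $G$ be connected and $k>1$. Some vertex of $\vec H$ can be reached from all but $N$ vertices, where $\mathbf EN\le2C_kn/h(G)$.

Hence $h(G)\to\infty$ suffices for a component with $n-o(n)$ vertices, however large or irregular the degrees are.

The second application is algorithmic. Bodwin and Fleischmann [1] build implicit spanners of stretch $3$ and $5$ in sublinear time on dense graphs, and describe a barrier to obtaining sparser spanners of higher stretch. Theorem 2 gives such spanners, down to linear size.

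**Corollary 5.** Let $1\le t\le\log_2n$ be an integer. Given access to random neighbours, one can build in expected time $\widetilde O(n^{1+2/t})$ a data structure representing a spanner of $G$ with stretch $O(t^3)$ and expected size $O(n^{1+1/t})$. Given an edge of $G$, it decides membership in the spanner in time $O(t)$.

The third application returns to the model of [2].

**Theorem 6.** Fix $d\ge2$ and $k>1$. Let $G$ be the geometric graph of radius $r\le1$ on independent uniform points $X_1,\dots,X_n$ of the $d$-dimensional unit torus, and put $D=nr^d$. (Isolated points make no choices.) There are constants $c,D_0$ such that, if $D\ge D_0$, then for every $\rho\ge r$,
$$
\mathbf P\Big(\operatorname{dist}_H(1,2)>c\,\frac{\rho}{r}\log^2D+c\log^4D\ \Big|\ |X_1-X_2|\le\rho\Big)\le \frac{c\,(\log D)^{2d}}{D}.
$$
The expected number of vertices outside the largest component of $H$ is at most $cn(\log D)^{2d}/D$.

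This replaces the hypothesis $D/\log n\to\infty$ of [2] by $D\to\infty$, in every dimension $d\ge2$. It also bounds the two quantities left open there.

### The idea of the proof

Suppose that a vertex had no influence on what its neighbours can reach. Exchanging one of its choices with a fresh neighbour would then compare the edges on which it is the better connected endpoint with those on which it is the worse connected one. The difficulty is that in $\vec H$ one vertex can have enormous influence.

We therefore pass to an equivalent process with random thresholds. In that process, the influence of one vertex is dominated by a shift of all thresholds by one unit. This gives a recursion in the shift $\alpha$, with a constant-factor gain and an error $O(\alpha n)$. A recursion with a geometric gain, indexed by depth in an undirected component, also appears in [3].

## 2. The main inequality

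In this section we allow weights. Let $w:V\times V\to[0,\infty)$ be symmetric and zero on the diagonal. Write
$$
w(u,S)=\sum_{v\in S}w(u,v),\qquad w_u=w(u,V)>0,\qquad b_u=\max_vw(u,v),
$$
and put $B=\sum_ub_u$ and $m=\frac12\sum_uw_u$. Each choice of $u$ equals $v$ with probability $w(u,v)/w_u$. For a simple graph, $B=n$.

Let $\vec d(v,x)$ be the directed distance from $v$ to $x$ in $\vec H$.

**Theorem 7.** Let $k>1$. Fix $\sigma:V\to\mathbb Z$ and put $T(v)=\min_x\big(\sigma(x)+\vec d(v,x)\big)$. For every integer $s\ge0$,
$$
\mathbf E\sum_{\{u,v\}}w(u,v)\,\mathbf 1\{|T(u)-T(v)|>2s\}\ \le\ C_kB+g^{-s}m .
$$

### 2.1 Thresholds

Independently for each $u$, let $\theta_u$ be the minimum of $\xi_u$ independent uniform points of $(0,w_u]$. For integers $\alpha\ge0$ define monotone maps on vertex sets by
$$
\Phi_\alpha(S)=S\cup\{v:\ w(v,S)\ge\theta_v+\alpha b_v\},\qquad 
\Phi_{\alpha,u}(S)=\Phi_\alpha(S)\setminus\{u\}.
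$$
The map $\Phi_{\alpha,u}$ does not depend on $\theta_u$. Powers of these maps denote iterates.

Removing $u$ from $S$ decreases $w(v,S)$ by at most $b_v$. Hence, by induction on $t$,
$$
S\setminus\{u\}\subseteq S'\quad\Longrightarrow\quad
\Phi_{\alpha+1}^t(S)\setminus\{u\}\subseteq\Phi_{\alpha,u}^t(S').\tag{1}
$$

Add a constant to $\sigma$ so that $1\le\sigma\le J$ for some $J$. Define
$$
Z_0=\varnothing,\qquad Z_j=\Phi_0(Z_{j-1})\cup\{v:\sigma(v)\le j\}.\tag{2}
$$
Then $Z_j=V$ for $j\ge J$. The next lemma is a version of the equivalence between threshold and live-edge models of Kempe, Kleinberg and Tardos [8].

**Lemma 8.** The sequence $(Z_j)_j$ has the same law as $(\{v:T(v)\le j\})_j$.

*Proof.* The second sequence also satisfies (2), with the test "$w(v,S)\ge\theta_v$" replaced by the test "$v$ has a choice in $S$".

Fix an increasing sequence of sets $(S_j)$. In either model, the event that the trajectory equals $(S_j)$ is an intersection of independent events, one for each vertex $v$. In both models, the event at $v$ is the same condition on the first index $j$ for which the test at $v$ succeeds on $S_j$. This index has the same law in both models, because either test fails on $S$ with probability $\mathbf E(1-w(v,S)/w_v)^{\xi_v}$. ∎

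### 2.2 The gain from extra choices

For subsets of $(0,w_u]$, let $|\cdot|$ denote Lebesgue measure.

**Lemma 9.** Let $\prec$ be a fixed measurable relation on $(0,w_u]$. Suppose that $p\prec q$ implies $p<q$, and that $p'\le p\prec q\le q'$ implies $p'\prec q'$. Then
$$\mathbf E\,|\{q:\theta_u\prec q\}|\ \ge\ g\,\mathbf E\,|\{p:p\prec\theta_u\}|.$$

*Proof.* Let $U_0,U_1,\dots$ be independent and uniform on $(0,w_u]$. Put
$$
F_i=\mathbf P(U_0\prec U_l\text{ for all }1\le l\le i),\qquad
L_i=\mathbf P(U_l\prec U_0\text{ for some }1\le l\le i).
$$
We must show that $\mathbf EL_{\xi_u}\ge g\,\mathbf EF_{\xi_u}$.

For $1\le l\le i$, consider the event that $U_l$ precedes, in the relation $\prec$, all the other points among $U_0,\dots,U_i$. These events are disjoint and each has probability $F_i$. So $L_i\ge iF_i$. Since $L_i$ increases and $F_i$ decreases with $i$, this settles the case $k\ge2$.

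Now let $k=1+\varepsilon<2$. Among $U_0,U_1,U_2$, let $N$ be the number of related pairs. Let $I$ indicate that some point precedes both others, and let $I'$ indicate that some point follows both others. Symmetry and inclusion–exclusion give
$$
L_1=F_1=\tfrac16\mathbf EN,\qquad F_2=\tfrac13\mathbf EI,\qquad L_2=\tfrac13\mathbf E(N-I').
$$
Checking $N=1,2,3$ shows that $N-I-I'\ge1$ whenever $N\ge1$. With $\pi=\mathbf P(N\ge1)$, we therefore have $L_2-F_2\ge\pi/3$, $F_1\le\pi/2$ and $F_2\le\pi/3$. Hence
$$
\mathbf EL_{\xi_u}-\mathbf EF_{\xi_u}\ge\frac{\varepsilon\pi}3,\qquad 
\mathbf EF_{\xi_u}\le\frac{(3-\varepsilon)\pi}6 .
$$
The claim follows because $g=1+2\varepsilon/(3-\varepsilon)$. ∎

### 2.3 Causal chains

Let $\mathcal Z=(Z_0,\dots,Z_J)$ be an increasing sequence of sets determined by the thresholds, with $Z_0=\varnothing$. Call $\mathcal Z$ *causal* if for every $u$ there is an increasing sequence $\varnothing=Z_0^u\subseteq\dots\subseteq Z_J^u\subseteq V\setminus\{u\}$, determined by $(\theta_v)_{v\ne u}$, such that
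$$
u\notin Z_{j-1}\quad\Longrightarrow\quad Z_j\setminus\{u\}=Z_j^u.\tag{3}
$$
In particular, $Z_j=Z^u_j$ whenever $u\notin Z_j$. The chain (2) is causal: define $Z_j^u$ by the same recursion, deleting $u$ at each step.

The *$\alpha$-refinement* of $\mathcal Z$ is the increasing sequence $\mathcal W=(W_0,\dots,W_{2J})$ given by
$$
W_{2j}=\Phi_\alpha(Z_j),\qquad W_{2j-1}=\Phi_\alpha(Z_{j-1})\cup Z_j .
$$
If $\mathcal Z$ is causal, then so is $\mathcal W$. To see this, define $W_i^u$ by the same formulas using $\Phi_{\alpha,u}$ and $Z_j^u$.

- If $u\notin W_{2j-2}$, then $Z_{j-1}=Z_{j-1}^u$ and $Z_j\setminus\{u\}=Z_j^u$. So $W_{2j-1}\setminus\{u\}=W^u_{2j-1}$.
- If $u\notin W_{2j-1}$, then $Z_j=Z_j^u$. So $W_{2j}\setminus\{u\}=W^u_{2j}$.

Define the following sum over ordered pairs:
$$
Y(\mathcal Z,\alpha,t)=\sum_{(x,y)}w(x,y)\,\mathbf 1\{\text{for some }j,\ x\in Z_j\text{ and }y\notin\Phi_\alpha^t(Z_j)\}.
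$$
Since the sets $Z_j$ are nested, $(x,y)$ and $(y,x)$ cannot both contribute. Thus $Y\le m$.

**Lemma 10.** Let $\mathcal Z$ be causal, let $\mathcal W$ be its $\alpha$-refinement, and let $t\ge2$. Then
$$
\mathbf EY(\mathcal Z,\alpha,t)\le\Big(1+\frac1g\Big)\alpha B+\frac1g\,\mathbf EY(\mathcal W,\alpha+1,t-2).
$$

*Proof.* Fix $u$ and condition on all thresholds except $\theta_u$. Put
$$
h=\alpha b_u,\qquad a_j=w(u,Z_j^u),\qquad c_j=w\big(u,\Phi_{\alpha,u}^{t-1}(Z_j^u)\big).
$$
These numbers are now fixed. Both sequences are nondecreasing, and $a_j\le c_j$. For $p,q\in(0,w_u]$ define
$$
p\prec q\quad\Longleftrightarrow\quad p+h\le a_j\ \text{ and }\ c_j<q+h\ \text{ for some }j .
$$
This relation satisfies the hypotheses of Lemma 9.

Let $Y_u^-$ be the contribution to $Y(\mathcal Z,\alpha,t)$ of the pairs with $y=u$. Let $Y_u^+$ be the contribution to $Y(\mathcal W,\alpha+1,t-2)$ of the pairs with $x=u$. We claim that
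$$
Y_u^-\le|\{p:p\prec\theta_u\}|+h,\qquad Y_u^+\ge|\{q:\theta_u\prec q\}|-h.\tag{4}
$$

*First inequality.* Take the largest $j$ with $u\notin\Phi_\alpha^t(Z_j)$. It exists because $j=0$ qualifies. Then $Z_j=Z_j^u$, so $Y_u^-=a_j$. Also $\Phi_\alpha^{t-1}(Z_j)=\Phi_{\alpha,u}^{t-1}(Z_j^u)$. Since the next iteration does not add $u$, we have $c_j<\theta_u+h$. So every $p$ with $0<p\le a_j-h$ satisfies $p\prec\theta_u$, which proves the inequality.

*Second inequality.* We may assume that $\theta_u+h\le a_j$ for some $j$, since otherwise the set $\{q:\theta_u\prec q\}$ is empty. Take the least such $j$. Then
$$|\{q:\theta_u\prec q\}|\le w_u-c_j+h.$$
Either $u\in Z_j$, or $Z_j=Z_j^u$ and $w(u,Z_j)\ge\theta_u+h$. In both cases $u\in W_{2j}$.

Let $i\le2j$ be the first index with $u\in W_i$. By causality,
$$W_i\setminus\{u\}=W_i^u\subseteq W_{2j}^u=\Phi_{\alpha,u}(Z_j^u).$$
Now (1) gives
$$\Phi_{\alpha+1}^{t-2}(W_i)\setminus\{u\}\subseteq\Phi_{\alpha,u}^{t-1}(Z_j^u).$$
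Hence $Y_u^+\ge w_u-c_j$. This proves (4).

By (4) and Lemma 9,
$$\mathbf EY_u^-\le h+\frac{\mathbf EY_u^++h}{g}.$$
Summing over $u$ completes the proof. ∎

### 2.4 Proof of Theorem 7

Let $\mathcal Z$ be the chain (2). By Lemma 8 we may take $T(v)=\min\{j:v\in Z_j\}$. Since $\Phi_0^{2s}(Z_j)\subseteq Z_{j+2s}$, every pair with $T(y)>T(x)+2s$ contributes to $Y(\mathcal Z,0,2s)$.

Apply Lemma 10 successively with $\alpha=0,1,\dots,s-1$, and then use $Y\le m$. This gives
$$
\mathbf EY(\mathcal Z,0,2s)\le\Big(1+\frac1g\Big)B\sum_{\alpha\ge0}\alpha g^{-\alpha}+g^{-s}m=\frac{g+1}{(g-1)^2}\,B+g^{-s}m.\qquad∎
$$

## 3. Connectivity and distances

**Proof of Theorem 1.** Number the vertices $1,\dots,n$, and let $M(v)$ be the smallest vertex reachable from $v$. Apply Theorem 7 with $\sigma(x)=(n+2s)x$. Then
$$\sigma(M(v))\le T(v)\le\sigma(M(v))+n-1,$$
so $M(u)\ne M(v)$ implies $|T(u)-T(v)|>2s$. Letting $s\to\infty$ gives
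$$
\mathbf E\sum_{\{u,v\}}w(u,v)\,\mathbf 1\{M(u)\ne M(v)\}\le C_kB.\tag{5}
$$
Vertices with the same value of $M$ meet, and $B=n$ for simple graphs. ∎

**Proof of Theorem 2.** We use random shifts, an idea from the graph decompositions of Miller, Peng and Xu [9]. Put $s=\lceil\log_gn\rceil+1$ and $L=\lceil\log_\Lambda(2n)\rceil$, so that $R=(2s+1)L$. Independently of $\vec H$, take independent integers $\gamma_x\ge0$ with $\mathbf P(\gamma_x\ge j)=\Lambda^{-j}$. Let $\sigma(x)=-(2s+1)\gamma_x$.

Fix $\vec H$ and an edge $uv$ whose endpoints do not meet within $R$ steps. Then the sets
$$A_u=\{x:\vec d(u,x)\le R\},\qquad A_v=\{x:\vec d(v,x)\le R\}$$
are disjoint. Give each $x\in A_u$ the score $\sigma(x)+\vec d(u,x)$, and each $x\in A_v$ the score $\sigma(x)+\vec d(v,x)$. Let $T_u$ and $T_v$ be the minimum scores in the two sets.

Consider the map on vectors $\gamma$ that increases $\gamma_x$ by one at the first vertex $x$ of minimum score in $A_u\cup A_v$. In the image, this vertex beats every other by at least $2s+1$. So the map is injective. It also multiplies probabilities by $1/\Lambda$. Therefore
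$$\mathbf P(|T_u-T_v|>2s)\ge1/\Lambda.$$

If all $\gamma_x\le L$, then every $x\notin A_u$ has $\sigma(x)+\vec d(u,x)>0\ge\sigma(u)$. In that case $T(u)=T_u$, and likewise $T(v)=T_v$. The probability that some $\gamma_x$ exceeds $L$ is at most $n\Lambda^{-L-1}\le1/(2\Lambda)$. Hence
$$\mathbf P\big(|T(u)-T(v)|>2s\ \big|\ \vec H\big)\ge\frac1{2\Lambda}.$$

Apply Theorem 7 conditionally on $\sigma$. It shows that the expected number of such edges $uv$ is at most $2\Lambda(C_kn+g^{-s}m)$. Finally, $g^{-s}m\le n/(2g)\le C_kn/2$. ∎

**Proof of Corollary 4.** Partition $V$ according to the value of $M$, and let $N$ be the number of vertices outside a largest class. Every other class has at most $n/2$ vertices. So at least $h(G)N/2$ edges join different classes. Now apply (5). ∎

**Proof of Corollary 5.** Take $k=\Lambda=\lceil n^{1/t}\rceil\ge2$ in Theorem 2. Then $R\le(2t+3)(t+1)$ and $3\Lambda C_k\le18$.

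Sample $H$ and build the Thorup–Zwick distance oracle [10] on its components. This takes expected time $\widetilde O(|E(H)|\,n^{1/t})$. In time $O(t)$, the oracle returns an estimate between $\operatorname{dist}_H$ and $(2t-1)\operatorname{dist}_H$.

Keep an edge of $G$ if it lies in $H$ or if its estimate exceeds $2R(2t-1)$. The endpoints of a discarded edge are within distance $2R(2t-1)=O(t^3)$ in $H$. The endpoints of a kept edge outside $H$ do not meet within $R$ steps. So there are at most $18n$ such edges in expectation. ∎

## 4. Proof of Theorem 3

### (a) One choice is not enough

Let $P$ be the transition matrix of simple random walk on $G$. For $S\subseteq V$ define $\varphi_S\in\mathbb R^V$ by $\varphi_S(y)=|N_G(y)\cap S|/\delta$, and write $\varphi_x=\varphi_{\{x\}}$. The degree bounds give
$$
P^2(x,S)\le\langle\varphi_x,\varphi_S\rangle\le\kappa^2P^2(x,S),\qquad 
P(x,S)\le\|\varphi_S\|,\qquad \|\varphi_x\|\le\frac1{32\kappa}.
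$$

Run a walk $x_0,x_1,\dots$ from any vertex. Let $S_j=\{x_0,\dots,x_j\}$ and $S_{-1}=\varnothing$. Let $\tau$ be the first time a vertex is repeated, and call $S=S_{\tau-1}$ the *trace*. For $j<\tau$,
$$
\|\varphi_{S_j}\|^2-\|\varphi_{S_{j-1}}\|^2\le2\langle\varphi_{x_j},\varphi_{S_j}\rangle\le2\kappa^2\,\mathbf P(x_{j+2}\in S_j\mid x_0,\dots,x_j).
$$
If $j<\tau$ and $x_{j+2}\in S_j$, then $\tau\in\{j+1,j+2\}$. Summing over $j$, we find for every stopping time $\nu$ that
$$
\mathbf E\|\varphi_{S_{\min(\nu,\tau-1)}}\|^2\le4\kappa^2\,\mathbf P(\tau\le\nu+2).\tag{6}
$$
Taking $\nu=\infty$ gives $\mathbf E\|\varphi_S\|\le2\kappa$.

Next let $\nu$ be the first $j$ with $\|\varphi_{S_j}\|\ge1/(16\kappa)$. The left side of (6) is then at least $\mathbf P(\tau>\nu+2)/(256\kappa^2)$. So $\mathbf P(\tau\le\nu+2)\ge1/(1025\kappa^4)$. On this event, $\|\varphi_S\|\le1/(16\kappa)+2/(32\kappa)$. Thus
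$$
\mathbf P\Big(\|\varphi_S\|\le\frac1{8\kappa}\Big)\ge\frac1{1025\kappa^4}.\tag{7}
$$

Fix $u$ and let $v$ be a uniform neighbour of $u$. Let $S$ and $S'$ be the traces of independent walks from $u$ and $v$. We treat the first two vertices of the second walk separately, and use two-step transitions for the later ones. This gives
$$
\mathbf P(S\cap S'\ne\varnothing\mid S)\le2\|\varphi_S\|+\mathbf E\big[\langle\varphi_{S'},\varphi_S\rangle\mid S\big]\le4\kappa\|\varphi_S\|.
$$
By (7), the traces are disjoint with probability at least $1/(2050\kappa^4)$.

In the $1$-out sample, following the choices from $u$ and then from $v$ produces these traces, as long as they do not intersect. If they are disjoint, then $u$ and $v$ lead to different cycles and so lie in different components. Averaging over $u$ with weights proportional to degree proves (a). ∎

### (b) The factor $\varepsilon^{-2}$

Fix a vertex $u$ of $K_n$ and an integer $L\ge2$. Consider the event that exactly $L$ vertices are reachable from $u$ and that each of them makes just one choice. Its probability is
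$$(1+o(1))\,(1-\varepsilon)^L\,\frac{L-1}{n}.$$

Condition on these vertices and their choices, and explore backwards from them. Over any bounded number of steps, the exploration converges in law to $L$ independent Galton–Watson trees with Poisson$(1+\varepsilon)$ offspring.

The survival probability $y$ of one tree satisfies $(1+\varepsilon)y=-\log(1-y)\ge y+y^2/2$. So $y\le2\varepsilon$. Hence, with conditional probability at least $(1-2\varepsilon)^L-o(1)$, only $o(n)$ vertices meet $u$.

The events for different $L$ are disjoint. Put $z=1-3\varepsilon\le(1-\varepsilon)(1-2\varepsilon)$. The expected number of unordered pairs that do not meet, divided by $n$, has limit inferior at least
$$
\frac12\sum_{L\ge2}(L-1)z^L=\frac{z^2}{2(1-z)^2}\ge\frac1{72\varepsilon^2}.\qquad∎
$$

### (c) The order $\log^2 n$

By monotonicity we may assume that $k$ is an integer. Fix an integer $\Delta\ge\max(3,32kK)$. By [4], there are arbitrarily large $\Delta$-regular graphs $F$ on $N$ vertices with girth $\Omega(\log N)$.

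Replace each vertex of $F$ by a clique of size $q=8kN^2$. Replace each edge of $F$ by a matching of $N^2$ *links* between the corresponding cliques. The resulting graph has $n=Nq$ vertices and $n\Delta/(16k)\ge2Kn$ links. Each link is sampled with probability at most $2k/q$. So a given matching is entirely unsampled with probability at least $3/4$.

A given path with $j$ edges lies in $H$ with probability at most $(2k/(q-1))^j$, because distinct edges must come from distinct choices. For $j\ge2$, at most $n\Delta^2(q+\Delta)^{j-2}$ such paths begin and end with a link. For large $N$, the expected number of them in $H$ is therefore at most $\Delta^2(3k)^j/N$. So with probability $1-o(1)$ there is none with
$$2\le j\le\ell:=\Big\lfloor\frac{\log N}{2\log(3k)}\Big\rfloor .$$

Suppose this holds, and take a link in an unsampled matching. Any path in $H$ between its endpoints uses at least $\operatorname{girth}(F)-1$ links. Such a path has length at least $(\operatorname{girth}(F)-2)(\ell-1)=\Omega(\log^2n)$. For large $N$, this conclusion holds for each link with probability at least $1/2$. ∎

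## 5. Proof of Theorem 6

We apply Theorem 2 locally and then use a standard Peierls argument. Constants depend only on $d$ and $k$, and $D$ is assumed large.

**Cells and blocks.** Divide the torus into cubic *cells* of side $1/\lceil3\sqrt d/r\rceil$. Points in the same cell or in face-adjacent cells are adjacent in $G$. The mean number of points per cell is $\mu\asymp D$.

Let $R\asymp\log^2D$ be the value in Theorem 2 for $\Lambda=2$ and $\lfloor D^2\rfloor$ vertices. Group the cells into an $L\times\dots\times L$ array of rectangular *blocks*, with sides of order $Rr$ and at least $(R+2)r$. If the torus is too small for this, use a single block. For a block $Q$, let $Q^+$ be the union of $Q$ and all blocks touching it. It contains $O(R^d)$ cells.

Condition on the cells containing $X_1$ and $X_2$, assumed to be within distance $\rho$ of each other. It suffices to prove the bound under this conditioning. Indeed, the event that these cells are within distance $\rho$ contains $\{|X_1-X_2|\le\rho\}$, and its probability is larger by at most a constant factor.

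**Good blocks.** Call $Q$ *regular* if every cell of $Q^+$ contains between $\mu/2$ and $2\mu$ points. Call an edge of $G$ *long* if its endpoints do not meet within $R$ steps. Let $N_Q$ be the number of long edges with an endpoint in $Q$.

Given the points, $N_Q$ depends only on the choices of vertices within distance $Rr$ of $Q$. All neighbours of these vertices lie in $Q^+$. If $Q$ is regular, then $Q^+$ contains $O(R^dD)\le D^2$ points. Theorem 2, applied to the graph induced on them, gives
$$
\mathbf E[N_Q\mid X_1,\dots,X_n]=O(R^dD).\tag{8}
$$
Call $Q$ *good* if it is regular and $N_Q<\mu^2/64$. Otherwise call it *bad*.

The joint moment generating function of multinomial counts is at most that of independent Poisson variables with the same means. So Chernoff's bound shows that any $i$ specified cells all have counts outside $[\mu/2,2\mu]$ with probability $e^{-\Omega(\mu i)}$. Given the points, the variables $N_Q$ are independent for blocks with disjoint sets $Q^+$.

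Combining these facts with (8) and Markov's inequality, $j$ blocks with disjoint sets $Q^+$ are all bad with probability at most $p^j$, where $p=O(R^d/D)$. Hence, for any $j$ distinct blocks,
$$
\mathbf P(\text{all are bad})\le p^{\lceil j/5^d\rceil}.\tag{9}
$$

**A path of good blocks.** Let $Q_1,Q_2$ be the blocks containing $X_1,X_2$. Cut the torus so that the blocks form a box $\{1,\dots,L\}^d$ in which $Q_1$ and $Q_2$ are joined by a nearest-neighbour path $\Gamma$ of $\ell=O(1+\rho/(Rr))$ blocks. Call two blocks *$*$-adjacent* if their $\ell_\infty$-distance in this box is $1$. Let $\mathcal K$ be the union of the $*$-connected components of bad blocks that meet $\Gamma$.

There are $e^{O(j)}$ $*$-connected sets of $j$ blocks containing a given block. By (9) and union bounds, both of the following hold with probability $1-O(p)$.

1. For every $j\ge1$, no $*$-connected set of $j$ bad blocks comes within $\ell_\infty$-distance $j$ of $Q_1$ or $Q_2$.
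2. $|\mathcal K\cup\Gamma|<2\ell$. (Otherwise some $*$-connected set of $j\ge2\ell$ blocks contains $\Gamma$, and its at least $j/2$ blocks outside $\Gamma$ are all bad.)

Assume both properties. Then $Q_1$ and $Q_2$ are good. Moreover, no $*$-connected set of bad blocks separates them. Indeed, by property 1 such a set has fewer than $L$ blocks, and its bounding box avoids $Q_1$ and $Q_2$. The complement of that bounding box is connected because $d\ge2$.

Let $\mathcal U$ consist of the good blocks that lie in $\Gamma$ or are $*$-adjacent to $\mathcal K$. By property 2, $|\mathcal U|=O(\ell)$. We claim that $\mathcal U$ contains a nearest-neighbour path from $Q_1$ to $Q_2$.

If it does not, its complement contains a minimal set $\Pi$ separating $Q_1$ from $Q_2$. A minimal vertex set separating two vertices of a box in $\mathbb Z^d$ is $*$-connected [11]. The set $\Pi$ meets $\Gamma$, necessarily in $\mathcal K$. Every block of $\Pi$ that is $*$-adjacent to $\mathcal K$ is bad, and so belongs to $\mathcal K$. Therefore $\Pi\subseteq\mathcal K$, a contradiction.

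**A path in $H$.** In each cell of a good block, choose a *centre* with fewer than $\mu/16$ long edges inside that cell. One exists by averaging. The *core* of the cell consists of the centre and the points of the cell joined to it by an edge that is not long. Each core has at least $\mu/4$ points.

Two cores in face-adjacent cells span at least $\mu^2/16$ edges, so one of these edges is not long. Their centres are therefore within distance $6R$ in $H$.

The path of good blocks yields a path of $O(\ell R)$ cells. So the centres of the cells of $X_1$ and $X_2$ are within distance $O(\ell R^2)=O(R^2+R\rho/r)$ in $H$.

Vertex $1$ is within distance $4R$ of its centre unless it has at least $\mu/4$ long edges. At most $8N_{Q_1}/\mu$ points of its cell have that many. Given the cells of all the points, the labels within a cell are exchangeable. By (8), the probability that $Q_1$ is regular and vertex $1$ has that many long edges is $O(R^d/D)$. The same holds for vertex $2$. This proves the distance bound.

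Finally, take $\rho=\sqrt d$, so that the conditioning is vacuous. The number of vertices outside a largest component is at most the number not connected to vertex $1$. The expectation of the latter is at most $cn(\log D)^{2d}/D$. ∎

## 6. Open questions

The factor $\varepsilon^{-2}$ is optimal for edges whose endpoints do not meet. We do not know the optimal dependence on $\varepsilon$ for crossing edges alone. We also do not know whether Theorem 3(a) holds, with an absolute constant, for all graphs of large minimum degree.
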